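\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Darboux transformations and the exact range of solutions of integrable spin systems of Manakov type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which values the decaying solutions of the $\Gamma$-spin system can take when their spectral invariants are prescribed. The target is any complex Grassmannian. The solutions may contain any number of solitons, of any multiplicities, and radiation of any size without spectral singularities. We prove that the principal angles between the solution and the vacuum fill, up to closure, an explicit convex polytope. We then obtain the Darboux transformation and the $N$-soliton solutions of the coupled M-LIII equation with any number of layers. We give a necessary and sufficient condition on the eigenvalues for all these solutions to be regular. We also show that the inverse M-transformation, used earlier for one soliton, fails for every multi-soliton that does not reduce to one component.
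\end{abstract}

\section{Introduction}

A Darboux transformation (DT) acts on a linear problem $\Phi_x=U\Phi$ by $\Phi'=T\Phi$, where the Darboux matrix $T$ solves
\begin{equation}
T_x=U'T-TU
\end{equation}
and $U'$ has the same form as $U$. An elementary Darboux matrix adds one soliton. For a spin system its value at $\lambda=0$ is a complex reflection which moves the spin. This geometric meaning is the basis of the present paper.

Myrzakul and Myrzakulov \cite{MM} constructed the DT of the $su(3)$ $\Gamma$-spin system and its 1-soliton solution. They carried this solution to the coupled M-LIII equation by the inverse M-transformation \cite{MM2,MM3}. For the $\Gamma$-spin system much more is known. Terng and Uhlenbeck treated the flow on all Grassmannians and the dressing action \cite{TU1,TU2}. Multi-soliton formulas are given in \cite{SH} and, for $su(2)$ with multiple poles, in \cite{DL}. Recent work on the Manakov system concerns the stability of multi-solitons \cite{LS,HLS}.

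These results do not say which values a solution with a given spectrum can take. Sharp bounds of this kind are known for a scalar amplitude: for multi-solitons of the nonlinear Schr\"odinger equation (see \cite{GMM}) and for finite-gap solutions \cite{BT,Wr}. On a Grassmannian the deviation from the vacuum is a list of angles $\rho_1\ge\dots\ge\rho_k$ in $[0,\pi/2]$. Our main result, Theorem \ref{main}, is that the inequalities
\begin{equation}\label{poly}
\rho_l+\dots+\rho_m\le\sum_{j\ge l}\theta_j+\sum_{i=1}^{m-l+1}h_i,\qquad 1\le l\le m\le k,
\end{equation}
describe exactly the closure of the range of an isospectral class. Here $\theta_1\ge\theta_2\ge\dots$ are the angles between the eigenvalues and the real axis, and the $h_i$ are explicit integrals over the continuous spectrum. To our knowledge no such description has been published, even for pure multi-solitons.

The paper is arranged as follows. Sections 2 and 3 introduce the Manakov system and the coupled M-LIII equation, and Section 4 relates them. Section 5 treats the $\Gamma$-spin system and finds when the inverse M-transformation is valid. Section 6 proves the main result. Section 7 gives the $N$-soliton solutions of the coupled M-LIII equation and their regularity criterion. Section 8 concludes.

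\section{The matrix Manakov system. Preliminaries}

\subsection{The equation}
Let $1\le k\le n$ and let $q$ be a $k\times n$ matrix. We consider
\begin{equation}\label{nls}
iq_t+q_{xx}+2qq^\dagger q=0 .
\end{equation}
The case studied in \cite{MM} is $k=1$, $n=2$. Schwartz initial data give a unique global solution in the Schwartz class, and we consider only such solutions.

\subsection{Lax representation}
Equation \eqref{nls} is the compatibility condition of
\begin{equation}\label{lax}
\Phi_x=(-i\lambda\Sigma+U_0)\Phi,\qquad \Phi_t=(-2i\lambda^2\Sigma+2\lambda U_0+V_0)\Phi,
\end{equation}
where
\[
\Sigma=\begin{pmatrix}I_k&0\\0&-I_n\end{pmatrix},\quad
U_0=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix},\quad
V_0=i\begin{pmatrix}qq^\dagger&q_x\\q_x^\dagger&-q^\dagger q\end{pmatrix}.
\]

\subsection{Scattering data}
We use the standard direct scattering theory \cite{APT}. For $\lambda=\xi\in\R$ let $\Phi^\pm$ solve the first equation in \eqref{lax} with $\Phi^\pm e^{i\xi x\Sigma}\to I$ as $x\to\pm\infty$. The first $k$ columns of $(\Phi^+)^{-1}\Phi^-$ consist of a $k\times k$ block $a(\xi)$ and an $n\times k$ block $b(\xi)$, with $a^\dagger a+b^\dagger b=I$. The function $b$ is Schwartz. Under the flow $a$ is constant and $b$ is multiplied by $e^{4i\xi^2t}$.

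Let $M(\lambda)=M(\lambda;x,t)$ consist of the first $k$ columns of $\Phi^-e^{i\lambda x\Sigma}$ and the last $n$ columns of $\Phi^+e^{i\lambda x\Sigma}$. It is analytic in $\C_+=\{\im\lambda>0\}$, continuous up to $\R$, and tends to $I$ at infinity. We have $\det M=\det a$ and, since $\Phi^\pm$ are unitary,
\begin{equation}\label{gram}
M(\xi)^\dagger M(\xi)=J[e^{2i\xi x}b],\qquad J[b]=\begin{pmatrix}I&b^\dagger\\b&I\end{pmatrix}.
\end{equation}
Let $s_1(\xi)\ge\dots\ge s_k(\xi)$ be the singular values of $b(\xi)$. A \emph{spectral singularity} is a real zero of $\det a$. If there is none, then $\sup s_1<1$ and $\det a$ has finitely many zeros $\lambda_1,\dots,\lambda_N$ in $\C_+$. These are the eigenvalues, listed with multiplicity.

We put $g=\Phi^-|_{\lambda=0}$. This unitary matrix solves both equations \eqref{lax} at $\lambda=0$, and its first $k$ columns are those of $M(0)$.

\section{The coupled M-LIII equation. Preliminaries}

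\subsection{The equation}
Whenever we discuss the M-LIII equation we take $k=1$, $n\ge2$ and $q=(q_1,\dots,q_n)$. Each of the $n$ layers carries a Hermitian spin matrix $A=A^{(j)}=\left(\begin{smallmatrix}A_3&A^-\\A^+&-A_3\end{smallmatrix}\right)$ with $A^2=I$, and
\begin{equation}\label{m53}
iA^{(j)}_t+\tfrac12[A^{(j)},A^{(j)}_{xx}]+iu_jA^{(j)}_x+v_j[\sigma_3,A^{(j)}]=0 .
\end{equation}
The potentials are
\begin{equation}\label{pot}
u_j=\frac{4\im(\bar g_1S_j)}{\Delta_j},\qquad v_j=-\sum_{l\ne j}|q_l|^2-\frac{|S_j|^2}{\Delta_j},
\end{equation}
where $S_j=\sum_{l\ne j}q_lg_{l+1}$ and $\Delta_j=|g_1|^2+|g_{j+1}|^2$. For $n=2$ these are exactly formulas (3.5)--(3.10) of \cite{MM}. The functions $g_j$ are not specified there. We take them to be the entries of the first column $G=ge_1$.

\subsection{The stereographic form}
Put $w_j=A^{(j)+}/(1+A^{(j)}_3)$, $w=(w_1,\dots,w_n)^T$ and
\[
\kappa=\frac{w^\dagger w_x}{1+|w|^2},\quad p=w_x-\kappa w,\quad \nu=|p|^2+|\kappa|^2,\quad
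\kappa_j=\frac{\bar w_jw_{jx}}{1+|w_j|^2},\quad \nu_j=\frac{|w_{jx}|^2}{1+|w_j|^2}.
\]
Note that $w^\dagger p=\kappa$ and $(I+ww^\dagger)p=w_x$. Equation \eqref{m53} becomes
\[
-iw_{jt}+w_{jxx}-2\kappa_jw_{jx}=iu_jw_{jx}-2v_jw_j .
\]
In Section 4 we check that \eqref{pot} is expressed through the spins by\footnote{Expressions through the spins are also printed in \cite[(2.12)--(2.15)]{MM2} for $n=2$. They differ from \eqref{pot2} by the sign of $u_j$ and by a factor $1+A_3^{(2)}$ in $v_2$. We follow \cite{MM}.}
\begin{equation}\label{pot2}
u_j=4\im(\kappa-\kappa_j),\qquad v_j=\nu_j-\nu .
\end{equation}
Since $\bar\kappa_jw_{jx}=\nu_jw_j$, the coupled M-LIII equation is then the closed system
\begin{equation}\label{closed}
-iw_t+w_{xx}=2(\kappa-\bar\kappa)w_x+2\nu w=2\kappa w_x-2\bar\kappa p+2|p|^2w .
\end{equation}

\section{Equivalence between the coupled M-LIII equation and the Manakov system}

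We use an eigenfunction as a new dependent variable, as in the theory of inverse Miura maps \cite{Ts}. Write $G=(g_1,\gamma)^T$ with $\gamma\in\C^n$. By \eqref{lax},
\begin{equation}\label{G}
g_{1x}=q\gamma,\quad \gamma_x=-q^\dagger g_1,\quad g_{1t}=i(|q|^2g_1+q_x\gamma),\quad \gamma_t=i(q_x^\dagger g_1-q^\dagger q\gamma).
\end{equation}
Where $g_1\ne0$ put $w=\gamma/\bar g_1$. In terms of spins this reads
\begin{equation}\label{spins}
A_3^{(j)}=\frac{|g_1|^2-|g_{j+1}|^2}{\Delta_j},\qquad A^{(j)+}=\frac{2g_1g_{j+1}}{\Delta_j}.
\end{equation}
The first two equations \eqref{G} give $\bar g_1^2w_x=-|g_1|^2(I+ww^\dagger)q^\dagger$. Hence
\begin{equation}\label{pq}
p=-(g_1/\bar g_1)\,q^\dagger,\qquad \bar g_{1x}=-\kappa\bar g_1 .
\end{equation}
All four equations together give
\[
-i\bar g_{1t}+\bar g_{1xx}=-2|q|^2\bar g_1,\qquad -i\gamma_t+\gamma_{xx}=-2q^\dagger g_{1x}.
\]
Substituting $\gamma=\bar g_1w$ and using \eqref{pq}, we obtain \eqref{closed}.

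To compare the potentials, put $m_j=\sum_{l\ne j}\bar w_lp_l=-\bar S_j/\bar g_1$. Then $\kappa=\bar w_jp_j+m_j$ and $w_{jx}=(1+|w_j|^2)p_j+m_jw_j$. Therefore
\[
\kappa-\kappa_j=\frac{m_j}{1+|w_j|^2},\qquad \nu-\nu_j=\sum_{l\ne j}|p_l|^2+\frac{|m_j|^2}{1+|w_j|^2}.
\]
Since $1+|w_j|^2=\Delta_j/|g_1|^2$, formulas \eqref{pot} and \eqref{pot2} agree. The functions \eqref{pot} and \eqref{spins} are smooth wherever $\Delta_j>0$. Equation \eqref{m53} extends to that set by continuity, because in the interior of $\{g_1=0\}$ the spin is the constant solution $-\sigma_3$.

Conversely, let $w$ be a Schwartz solution of \eqref{closed} on a time interval. Put $\bar g_1=\exp(-\int_{-\infty}^x\kappa)$ and $\gamma=\bar g_1w$, and define $q$ by \eqref{pq}. The first two equations \eqref{G} hold, and $\gamma\to0$ at $+\infty$, so $b(0)=0$. Fix $t_0$ and solve \eqref{nls} with data $q(t_0)$. This gives $\tilde q$ and, near $t_0$, a solution $\tilde w$ of \eqref{closed} with $\tilde w(t_0)=w(t_0)$. So $\tilde w_t=w_t$, and hence $\tilde q_t=q_t$, at $t_0$. Thus $q$ solves \eqref{nls}. We have proved the following.

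\begin{proposition}\label{equiv}
For each solution of \eqref{nls} with $k=1$, the spins \eqref{spins} solve \eqref{m53}--\eqref{pot} wherever all $\Delta_j$ are positive. Every Schwartz solution of \eqref{closed} arises in this way, with $b(0)=0$.
\end{proposition}

\section{Gauge equivalence between the $\Gamma$-spin system and the Manakov system}

For general $k$, the matrix $\Gamma=g^{-1}\Sigma g$ solves the $\Gamma$-spin system
\begin{equation}\label{gamma}
i\Gamma_t+\tfrac12[\Gamma,\Gamma_{xx}]=0,\qquad \Gamma=\Gamma^\dagger,\quad\Gamma^2=I .
\end{equation}
We call a solution \emph{decaying} if $\Gamma-\Sigma$ is Schwartz in $x$. The gauge equivalence \cite{ZT,TU1} identifies the decaying solutions with the solutions of \eqref{nls} for which $b(0)=0$. The inverse map is given by $g_x=\frac12g\Gamma\Gamma_x$, $g(-\infty)=I$.

For $k=1$ we have $\Gamma=2zz^\dagger-I$ with $z=g^\dagger e_1$. The inverse M-transformation \cite[(7.2)--(7.3)]{MM} assigns to $\Gamma$ the spins with coordinates $w_j=z_{j+1}/z_1$. It thus uses the first row of $g$, whereas \eqref{spins} uses the first column.

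\begin{proposition}\label{mtr}
At a point where $g_1\neq0$, the inverse M-transform of $\Gamma$ satisfies \eqref{closed} if and only if $\gamma$ and $q^\dagger$ are linearly dependent. If $q$ is real analytic in $x$, this holds at all such points if and only if $q$ is a scalar function times a constant vector.
\end{proposition}

\begin{proof}
In the coordinates $w_j=z_{j+1}/z_1$, equation \eqref{gamma} reads $-iw_t+w_{xx}=2\kappa w_x$. So \eqref{closed} holds exactly when $|p|^2w=(p^\dagger w)p$, that is, when $w$ and $w_x$ are dependent. This means that $e_1,z,z_x$ are dependent. Multiplication by $g$ sends these vectors to $G$, $e_1$, $(0,q^\dagger)^T$, which proves the first claim.

Suppose the condition holds everywhere. Then $\gamma\wedge\gamma_x=0$ by \eqref{G}. By analyticity $\gamma$, and so $q^\dagger$, stays in a fixed complex line at $t=0$. Uniqueness for \eqref{nls} extends this to all $t$. The converse follows from $\gamma=-\int_{-\infty}^xq^\dagger g_1$.
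\end{proof}

So the method of \cite{MM} is valid for one soliton, but not for multi-solitons with more than one independent component.

\section{Darboux transformation and the exact range of the $\Gamma$-spin system}

For $k$-dimensional subspaces $E,E'$ of $\C^{k+n}$ let $\angle_1(E,E')\ge\dots\ge\angle_k(E,E')$ be their principal angles. Put $E_0=\C^k\oplus0$. The $+1$ eigenspace of $\Gamma$ is $g^{-1}E_0$, so the angles between $\Gamma$ and the vacuum are
\begin{equation}\label{rho}
\rho_i(x,t)=\angle_i(E_0,g^{-1}E_0)=\angle_i(E_0,M(0)E_0).
\end{equation}
Equivalently, the upper left $k\times k$ block of $\Gamma$ has eigenvalues $\cos2\rho_i$.

Fix a decaying solution without spectral singularities. Its \emph{isospectral class} $\mathcal I$ consists of all decaying solutions with the same eigenvalues $\lambda_1,\dots,\lambda_N$ and the same functions $s_i$. The class is invariant under translations and under conjugation by $U(k)\times U(n)$. This group acts transitively on the matrices $\Gamma$ with given $\rho$, so it is enough to find the range of $\rho$. Define
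\begin{equation}\label{inv}
\theta_j=\min(\arg\lambda_j,\pi-\arg\lambda_j),\qquad h_i=\frac1{2\pi}\int_\R\artanh s_i(\xi)\,\frac{d\xi}{|\xi|}.
\end{equation}
The integrals converge because $b(0)=0$. We number the eigenvalues so that $\theta_1\ge\theta_2\ge\dots$, set $\theta_j=0$ for $j>N$, and write
\[
\tau_l=\sum_{j\ge l}\theta_j,\qquad H_r=h_1+\dots+h_r .
\]

\subsection{Darboux transformation}

Let $\lambda_0\in\C_+$ and let $\varphi\neq0$ solve \eqref{lax} at $\lambda_0$. The classical elementary DT \cite{ZS,TU2} is
\begin{equation}\label{dt}
T(\lambda)=I-\frac{\lambda_0-\bar\lambda_0}{\lambda-\bar\lambda_0}P,\qquad P=\frac{\varphi\varphi^\dagger}{|\varphi|^2},\qquad q'=q+4\im\lambda_0\,P_{12},
\end{equation}
where $P_{12}$ is the upper right block. The matrix $T$ is unitary on $\R$, and
\begin{equation}\label{R}
R=T(0)=I+(\beta-1)P,\qquad\beta=\lambda_0/\bar\lambda_0 .
\end{equation}
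Replacing $g$ by $Rg$ gives $\Gamma'=\mathcal N\Gamma\mathcal N^{-1}$ with $\mathcal N=\bar\lambda_0^{-1}g^{-1}R^{-1}g$, which is the DT of \cite{MM}.

The vector $\varphi(0,0)$ is free. We call it, and its projector, \emph{admissible} if it lies neither in the span of the first $k$ columns of $M(\lambda_0;0,0)$ nor in the span of the last $n$ columns. Admissible vectors are dense, also when $\lambda_0$ is already an eigenvalue.

\begin{lemma}\label{add}
For an admissible DT, $q'$ is Schwartz and $M'=TM$. Hence $b'=b$, and $\lambda_0$ is added to the list of eigenvalues.
\end{lemma}

\begin{proof}
The two excluded spans correspond to the solutions that decay at $-\infty$ and at $+\infty$. So $e^{i\lambda_0x}\varphi$ has a nonzero limit in $E_0$ at $+\infty$, and $e^{-i\lambda_0x}\varphi$ has a nonzero limit in $E_0^\perp$ at $-\infty$. Since $q$ is Schwartz, the convergence is faster than any power, with all derivatives. Thus $P_{12}$ is Schwartz. Moreover $T$ tends to the identity on $E_0$ at $-\infty$ and on $E_0^\perp$ at $+\infty$. So $TM$ has the normalization that defines $M'$. Now use \eqref{gram} and $\det T=(\lambda-\lambda_0)/(\lambda-\bar\lambda_0)$.
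\end{proof}

\begin{lemma}\label{step}
Let $\theta=\min(\arg\lambda_0,\pi-\arg\lambda_0)$ and $\dim E=k$.

(a) As $P$ runs over the rank one orthogonal projectors, $RE$ runs exactly over the subspaces whose angles with $E$ are $(\vartheta,0,\dots,0)$ with $0\le\vartheta\le\theta$.

(b) If $Q$ is unitary and $\operatorname{rank}(Q-I)\le r$, then $\angle_{i+r}(E_0,QE)\le\angle_i(E_0,E)$ for $i+r\le k$.
\end{lemma}

\begin{proof}
(a) Let $P$ project onto $\sqrt{s}\,e+\sqrt{1-s}\,e'$, with unit vectors $e\in E$ and $e'\perp E$. Then $R$ fixes $E\cap e^\perp$ pointwise. The remaining angle has cosine $|e^\dagger Re|=|1-s+s\beta|$, which fills $[\cos\theta,1]$ as $s$ fills $[0,1]$. The stabilizer of $E$ acts transitively on the subspaces at given angles from $E$.

(b) The sines of the angles $\angle_i(E_0,E)$ are the singular values of the projection $E\to E_0^\perp$. The subspace $E\cap QE$ has codimension at most $r$ in both $E$ and $QE$. Apply the interlacing of singular values to the restriction to this subspace.
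\end{proof}

\subsection{A continuous analogue of the Darboux transformation}

Radiation is handled by a differential equation in place of \eqref{dt}. Put
\[
\mathcal C[K](\lambda)=\frac1{2\pi i}\int_\R\frac{K(\xi)\,d\xi}{\xi-\lambda},\qquad\lambda\in\C_+ .
\]
For Hermitian Schwartz $K$, the function $X=\mathcal C[K]$ is the unique analytic function, continuous up to the boundary, with $X(\infty)=0$ and $X+X^\dagger=K$ on $\R$.

Let $J(\xi)$ be positive definite with $J-I$ Schwartz. Then $J=F^\dagger F$ on $\R$, where $F$ is analytic in $\C_+$, smooth and invertible on $\overline{\C_+}\cup\{\infty\}$, and $F\sim I+F_1/\lambda+F_2/\lambda^2+\cdots$. This is the Gohberg--Krein factorization of positive matrix functions \cite{CG}, applied in the polynomially weighted Wiener algebras of the circle $\R\cup\{\infty\}$. By reflection and Liouville's theorem, $F$ is unique even among continuous factors. We call it the \emph{factor} of $J$.

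The differential of $F\mapsto F^\dagger F$ is $XF\mapsto F^\dagger(X+X^\dagger)F$, which is invertible in these algebras. So $F$ depends smoothly on $J$, and along a smooth path
\begin{equation}\label{flow}
\dot F=\mathcal C[K]\,F,\qquad K=(F^\dagger)^{-1}\dot JF^{-1}.
\end{equation}
The matrix $K$ is Hermitian and similar to $J^{-1}\dot J$.

Suppose $c\le J,\tilde J\le c^{-1}$. Along the segment joining them we have $\|F^{\pm1}\|\le c^{-1/2}$ and $\|K\|\le c^{-1}\|J-\tilde J\|$ on $\R$. Integrating \eqref{flow} gives, with $C=C(c)$,
\begin{equation}\label{lip1}
\|F-\tilde F\|_{L^2}\le C\|J-\tilde J\|_{L^2},\qquad \|F_1-\tilde F_1\|\le C\|J-\tilde J\|_{L^1}.
\end{equation}
If also $J(0)=\tilde J(0)=I$, then
\begin{equation}\label{lip2}
\|F(0)-\tilde F(0)\|\le C\int_\R\|J-\tilde J\|\,\frac{d\xi}{|\xi|}.
\end{equation}

The next lemma is the classical solitonless inverse scattering theorem. We include a proof in the form needed here.

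\begin{lemma}\label{inverse}
Every Schwartz function $b$ with $\sup\|b\|<1$ is the coefficient of a Schwartz potential without eigenvalues, and $M$ is the factor of $J[e^{2i\xi x}b]$.
\end{lemma}

\begin{proof}
Let $F$ be this factor and use \eqref{flow} with the parameter $x$. Since $J_x=-i\xi[\Sigma,J]$, we have $K=Y+Y^\dagger$ with $Y=i\lambda F\Sigma F^{-1}$. The matrix $F_1$ is anti-Hermitian, so $U_0:=i[\Sigma,F_1]$ has the required form, and $\mathcal C[K]=Y-i\lambda\Sigma+U_0$. Thus
\begin{equation}\label{Fx}
F_x=-i\lambda[\Sigma,F]+U_0F .
\end{equation}

Let $a$ and $a'$ be the factors of $I-b^\dagger b$ and $I-bb^\dagger$. Apply a smooth Fourier cutoff, equal to $0$ at frequencies below $0$ and to $1$ above $1$, to $e^{2i\xi x}b$ and to $e^{-2i\xi x}b^\dagger$. This gives Schwartz functions $b_+$ and $b_-$ that are analytic in $\C_+$. The change is $O(|x|^{-\infty})$ in every Schwartz seminorm, as $x\to+\infty$ and $x\to-\infty$ respectively. Hence
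\[
F^+=\begin{pmatrix}a&0\\b_+&I\end{pmatrix},\qquad F^-=\begin{pmatrix}I&b_-\\0&a'\end{pmatrix}
\]
are the factors of matrices $J[e^{2i\xi x}b]+O(|x|^{-\infty})$. Their coefficients $F_1^\pm$ are block diagonal. By \eqref{lip1}, $U_0=O(|x|^{-\infty})$, and $F-F^\pm\to0$ in $L^2$ as $x\to\pm\infty$. Together with \eqref{Fx} this shows that $F=M$ and that $b$ is the scattering coefficient. There are no eigenvalues because $F$ is invertible.

On the segment from $I$ to $J[e^{2i\xi x}b]$ we have $\|K\|\le C\|b\|$. So all moments of $K$, and by \eqref{flow} all coefficients $F_m$, are bounded uniformly in $x$. By \eqref{Fx}, $\partial_xF_m=-i[\Sigma,F_{m+1}]+U_0F_m$, so all derivatives of $U_0$ are bounded. Interpolation with the rapid decay shows that $U_0$ is Schwartz.
\end{proof}

\subsection{Inequalities for the angles}

We use the theorem that $d_r=\angle_1+\dots+\angle_r$ is a metric on the Grassmannian for each $r\le k$ \cite{QZL}.

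Take a solution in $\mathcal I$ and fix $(x,t)$. We first split off the Blaschke--Potapov factors of $M$ \cite{Po}. Choose a rank one orthogonal projector $P$ with $PM(\lambda_1)=0$, and let $T_1$ be the matrix \eqref{dt} built from $\lambda_1$ and $P$. Then $T_1^{-1}M$ is analytic and its determinant has one zero fewer. Repeating this, we get
\[
M=T_1\cdots T_NF,\qquad M(0)=R_1\cdots R_NF(0),
\]
where $F$ is the factor of $J=J[e^{2i\xi x}b]$.

Let $F^{[s]}$ be the factor of $J^s$, $0\le s\le1$, and put $E_s=F^{[s]}(0)E_0$. Since $J(0)=I$, the matrix $F^{[s]}(0)$ is unitary. By \eqref{flow} its generator is
\[
\mathcal C[K](0)=\frac1{2\pi i}\int_\R K(\xi)\,\frac{d\xi}{\xi}.
\]
Here $K(\xi)$ is similar to $\log J(\xi)$, so its eigenvalues are $\log(1\pm s_i(\xi))$ and $n-k$ zeros. The speed of $E_s$ in the metric $d_r$ is the sum of the $r$ largest singular values of the block $E_s\to E_s^\perp$ of the generator.

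We estimate this sum for $K(\xi)$. Let $y_i\in E_s$ and $y_i'\perp E_s$ be the singular vectors of its block, and put $y_i^\pm=(y_i\pm y_i')/\sqrt2$. By Ky Fan's extremal principle the sum equals
\[
\frac12\sum_{i\le r}\big(y_i^{+\dagger}Ky_i^+-y_i^{-\dagger}Ky_i^-\big)\le\frac12\sum_{i\le r}\log\frac{1+s_i}{1-s_i}=\sum_{i\le r}\artanh s_i .
\]
So the speed is at most $H_r$, and $d_r(E_0,F(0)E_0)\le H_r$.

Now put $E=R_l\cdots R_NF(0)E_0$, with $R_j=I$ for $j>N$. Lemma \ref{step}(a) and the triangle inequality give $d_r(E_0,E)\le\tau_l+H_r$. The matrix $R_1\cdots R_{l-1}-I$ has rank at most $l-1$. So Lemma \ref{step}(b) gives $\rho_{l-1+i}\le\angle_i(E_0,E)$. Summing over $i\le r=m-l+1$, we obtain \eqref{poly}.

\subsection{Solutions with prescribed angles}

Let $\pi/2\ge\rho_1\ge\dots\ge\rho_k\ge0$ satisfy \eqref{poly}. We construct solutions in $\mathcal I$ whose angles at $(0,0)$ tend to $\rho$. Vectors in $\R^k$ are identified with diagonal matrices.

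\medskip\noindent\emph{Step 1. Splitting $\rho$.}
For nonempty $S\subset\{1,\dots,k\}$ put $f_1(S)=\tau_{\min S}=\max_{i\in S}\tau_i$ and $f_2(S)=H_{|S|}$, and let both vanish on $\emptyset$. These functions are nondecreasing and submodular. For such functions the polymatroids
\[
\mathcal P(f)=\Big\{y\ge0:\ \sum_{i\in S}y_i\le f(S)\text{ for all }S\Big\}
\]
satisfy $\mathcal P(f_1+f_2)=\mathcal P(f_1)+\mathcal P(f_2)$ \cite[Ch.~44]{Sc}. Among sets with given minimum and size, $\sum_S\rho_i$ is largest on an interval. So \eqref{poly} gives $\rho\in\mathcal P(f_1+f_2)$, and
\[
\rho=\alpha+\delta,\qquad \alpha\in\mathcal P(f_1),\quad\delta\in\mathcal P(f_2).
\]
The radiation will produce $\delta$ and the solitons will produce $\alpha$.

For $k\times k$ matrices $Z_\pm$ write
\[
\langle Z_+,Z_-\rangle=\frac12\begin{pmatrix}Z_++Z_-&Z_+-Z_-\\Z_+-Z_-&Z_++Z_-\end{pmatrix}\oplus I_{n-k}.
\]
Such matrices multiply componentwise. For $Z\in U(k)$ put $E(Z)=\langle Z,I\rangle E_0$. Then $\langle Z_+,Z_-\rangle E_0=E(Z_+Z_-^{-1})$ for unitary $Z_\pm$. The cosines of the angles between $E(Z)$ and $E(Z')$ are the singular values of $\frac12(I+Z^{-1}Z')$. In particular $E(e^{2i\rho})$ has angles $\rho$ with $E_0$.

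\medskip\noindent\emph{Step 2. The radiation.}
The vector $\delta\ge0$ is weakly majorized by $h=(h_i)$. It is therefore a convex combination $\sum c_\omega\,\omega(h)$ over signed permutations $\omega$ \cite{MO}. Put $\eta(\xi)=(\artanh s_i(\xi))_{i\le k}$. By Lyapunov's convexity theorem for nonatomic vector measures, there is a measurable partition $\R=\bigcup X_\omega$ with
\[
\frac1{2\pi}\int_{X_\omega}\eta\,\frac{d\xi}{|\xi|}=c_\omega h .
\]
Let $f=-\operatorname{sgn}(\xi)\,\omega(\eta)$ on $X_\omega$, and let $b_f$ be the $n\times k$ matrix with upper block $\tanh f$ and zeros below. Then $b_f$ has the singular values $s_i$, and $-\frac1{2\pi}\int f\,d\xi/\xi=\delta$. Since $b_f$ need not be smooth, we approximate it in two ways.

First, let $b$ be the coefficient of a solution in $\mathcal I$. A measurable singular value decomposition gives $b_f=e^{iL}be^{iL'}$ with bounded measurable Hermitian $L,L'$. Approximate $L,L'$ almost everywhere by smooth compactly supported Hermitian functions. This gives Schwartz functions $b_\mu$ with exactly the singular values $s_i$. By dominated convergence $b_\mu\to b_f$ in $L^1(d\xi/|\xi|)$.

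Second, choose uniformly bounded $f_\mu\in C_c^\infty(\R\setminus\{0\};\R^k)$ with $f_\mu\to f$ in $L^1(d\xi/|\xi|)$. The matrix $J[b_{f_\mu}]=\langle I+\tanh f_\mu,I-\tanh f_\mu\rangle$ has the factor $\langle Z_+,Z_-\rangle$ with $Z_\pm=\exp\mathcal C[\log(I\pm\tanh f_\mu)]$. At $\lambda=0$,
\[
Z_+Z_-^{-1}=\exp\Big(\frac1{\pi i}\int_\R f_\mu\,\frac{d\xi}\xi\Big)\longrightarrow e^{2i\delta}.
\]
By \eqref{lip2}, the difference between the factors of $J[b_\mu]$ and $J[b_{f_\mu}]$ at $\lambda=0$ tends to zero. So Lemma \ref{inverse} gives decaying solutions without eigenvalues, with the prescribed $s_i$, such that
\begin{equation}\label{rad}
M_\mu(0;0,0)E_0\longrightarrow E(e^{2i\delta}).
\end{equation}

\medskip\noindent\emph{Step 3. The solitons.}
Call $I+(e^{2i\vartheta}-1)P\in U(k)$, with $P$ of rank one, a reflection of angle $\vartheta$. We claim that
\begin{equation}\label{prod}
e^{2i\alpha}=Q_1\cdots Q_N,\qquad Q_j\text{ a reflection of angle in }[0,\theta_j].
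\end{equation}
The proof is a multiplicative version of the usual induction for the Schur--Horn theorem \cite{MO}. We know that $0\le\alpha_i\le\pi/2$ and $\sum_{i\ge l}\alpha_i\le\tau_l$. Decreasing rearrangement preserves these conditions, and the claim is invariant under conjugation. So we assume that $\alpha$ is decreasing, and put $\alpha_{k+1}=0$.

For $N=0$ we have $\alpha=0$. For $N\ge1$ it suffices to find $Q_1$ such that $Q_1^{-1}e^{2i\alpha}$ is conjugate to $e^{2i\alpha'}$, where $0\le\alpha_i'\le\pi/2$ and $\sum_{i\ge l}\alpha'_i\le\tau_{l+1}$ for all $l$.

If $\alpha_1\le\theta_1$, take $Q_1=\diag(e^{2i\alpha_1},1,\dots,1)$ and $\alpha_i'=\alpha_{i+1}$. Otherwise choose $r\le k$ with $\alpha_r\ge\theta_1\ge\alpha_{r+1}$ and set
\[
\alpha_i'=\alpha_i\ \ (i<r),\qquad \alpha_r'=\vartheta:=\alpha_r+\alpha_{r+1}-\theta_1,\qquad \alpha_i'=\alpha_{i+1}\ \ (i>r).
\]
For $l\le r$ the sum $\sum_{i\ge l}\alpha_i'$ is at most $\tau_l-\theta_1\le\tau_{l+1}$. For $l>r$ it equals $\sum_{i\ge l+1}\alpha_i\le\tau_{l+1}$.

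If $r=k$, a diagonal $Q_1$ works. If $r<k$, consider a product of two reflections of $\C^2$ with angles $\theta_1$ and $\vartheta$. Its determinant is $e^{2i(\alpha_r+\alpha_{r+1})}$. Its trace is $2e^{i(\alpha_r+\alpha_{r+1})}c$, where $c$ fills $[\cos(\theta_1+\vartheta),\cos(\theta_1-\vartheta)]$ as the axes vary. Since
\[
|\theta_1-\vartheta|\le\alpha_r-\alpha_{r+1}\le\theta_1+\vartheta\le\pi,
\]
we can take $c=\cos(\alpha_r-\alpha_{r+1})$. The product is then conjugate to $\diag(e^{2i\alpha_r},e^{2i\alpha_{r+1}})$. This gives $Q_1$ and proves \eqref{prod}.

\medskip\noindent\emph{Step 4. Dressing.}
The subspaces $E(Q_j\cdots Q_Ne^{2i\delta})$ form a chain from $E(e^{2i\delta})$ to $E(e^{2i\rho})$. The link given by $Q_j$ has at most one nonzero angle, and it is at most $\theta_j$. By Lemma \ref{step}(a) there are projectors $P_j$ such that the matrices \eqref{R} for $\lambda_j$ satisfy
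\[
R_1\cdots R_NE(e^{2i\delta})=E(e^{2i\rho}).
\]
Apply to the solutions in \eqref{rad} the DTs with $\lambda_N,\dots,\lambda_1$ in turn. At each stage choose an admissible projector within $1/\mu$ of $P_j$. By Lemma \ref{add} the resulting solutions lie in $\mathcal I$, and their subspaces $M(0;0,0)E_0$ tend to $E(e^{2i\rho})$. By \eqref{rho} their angles tend to $\rho$.

\medskip
Sections 6.3 and 6.4 together prove our main result.

\begin{theorem}\label{main}
Let $1\le k\le n$, and let $\mathcal I$ be an isospectral class of decaying solutions of \eqref{gamma} without spectral singularities. Define $\theta_1\ge\theta_2\ge\dots$ and $h_i$ by \eqref{inv}. Then the closure of
\[
\{\Gamma(x,t):\ \Gamma\in\mathcal I,\ (x,t)\in\R^2\}
\]
consists exactly of the unitary conjugates of $\Sigma$ whose angles $\pi/2\ge\rho_1\ge\dots\ge\rho_k\ge0$ satisfy \eqref{poly}.
\end{theorem}

For example, for $k=2$ the inequalities are
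\[
\rho_1\le\tau_1+h_1,\qquad\rho_1+\rho_2\le\tau_1+h_1+h_2,\qquad\rho_2\le\tau_1-\theta_1+h_1 .
\]
The last bound does not involve the soliton with the largest angle. So the range is in general not a ball for any metric given by a symmetric norm of the angles.

\section{The $N$-soliton solutions of the coupled M-LIII equation}

\subsection{Darboux transformation and explicit solutions}

Let $k=1$ and $n\ge2$. By Proposition \ref{equiv} and Lemma \ref{add}, the DT of the coupled M-LIII equation is
\begin{equation}\label{dtG}
G'=G+\Big(\frac{\lambda_0}{\bar\lambda_0}-1\Big)\frac{\varphi^\dagger G}{|\varphi|^2}\,\varphi ,
\end{equation}
and the new spins are given by \eqref{spins}.

Take distinct $\lambda_1,\dots,\lambda_N\in\C_+$ and nonzero solutions $\varphi_j$ of \eqref{lax} at $\lambda_j$. The product of the $N$ Darboux matrices has the known form \cite{ZS}
\[
I-Y\Omega^{-1}(\lambda-\bar\Lambda)^{-1}Y^\dagger,\qquad Y=(\varphi_1,\dots,\varphi_N),\quad\Lambda=\diag(\lambda_j),\quad\Omega_{jl}=\frac{\varphi_j^\dagger\varphi_l}{\lambda_l-\bar\lambda_j}.
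\]
The matrix $i\Omega$ is the Gram matrix of the functions $e^{i\lambda_js}\varphi_j$ in $L^2(0,\infty)$, so it is invertible. The $N$-fold DT of an arbitrary seed is therefore
\begin{equation}
G^{[N]}=G+Y\Omega^{-1}\bar\Lambda^{-1}Y^\dagger G .
\end{equation}
For the seed $A^{(j)}=\sigma_3$ we have $q=0$ and $G=e_1$. After rescaling, $\varphi_j=(1,y_j)^T$ with $y_j=c_je^{2i\lambda_jx+4i\lambda_j^2t}$ and $c_j\in\C^n\setminus\{0\}$. The $N$-soliton solution is thus \eqref{spins} with
\begin{equation}
g_1=1+\sum_{j,l}\frac{(\Omega^{-1})_{jl}}{\bar\lambda_l},\qquad
\gamma=\sum_{j,l}y_j\frac{(\Omega^{-1})_{jl}}{\bar\lambda_l},\qquad
\Omega_{jl}=\frac{1+y_j^\dagger y_l}{\lambda_l-\bar\lambda_j}.
\end{equation}
Repeated eigenvalues are obtained by iterating \eqref{dtG}.

\subsection{Regularity}

The functions $q$ and $\Gamma$ are always smooth, but the spins and potentials contain the denominators $\Delta_j$. We call a solution \emph{regular} if all $\Delta_j$ are positive on $\R^2$. A similar question for multi-breathers of the short pulse equation was considered by Matsuno \cite{Ma}. Put
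\[
\Theta=\sum_{j=1}^N\theta_j+\frac1{2\pi}\int_\R\artanh|b(\xi)|\,\frac{d\xi}{|\xi|}.
\]

\begin{theorem}\label{reg}
Let $\mathcal I$ be an isospectral class without spectral singularities, with $k=1$ and $n\ge2$.

(a) If $\Theta<\pi/2$, all solutions of the coupled M-LIII equation in $\mathcal I$ are regular, and
\[
\sup_{\mathcal I}\ \sup_{x,t}\ \sum_{j=1}^n\frac{1-A_3^{(j)}}{1+A_3^{(j)}}=\tan^2\Theta .
\]

(b) If $\Theta\ge\pi/2$, the infimum of $\Delta_1$ over $\mathcal I$ is zero. It is attained if $\Theta>\pi/2$ and $N\ge1$, and also if $\Theta=\pi/2$ and $b=0$.

In particular, the $N$-solitons with eigenvalues $\lambda_1,\dots,\lambda_N$ are all regular if and only if $\theta_1+\dots+\theta_N<\pi/2$.
\end{theorem}

\begin{proof}
Here $|g_1|=\cos\rho_1$, and the sum in (a) is $|w|^2=\tan^2\rho_1$. By Theorem \ref{main}, the supremum of $\rho_1$ over $\mathcal I$ is $\min(\Theta,\pi/2)$. This gives (a). A constant rotation in $U(n)$ makes $g_2=0$ at any chosen point. This gives the first claim in (b), and reduces the others to finding a zero of $g_1$.

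Let $\Theta>\pi/2$ and $N\ge1$. Consider the class with $\lambda_N$ removed, which is nonempty by Lemmas \ref{add} and \ref{inverse}. By Theorem \ref{main}, continuity in $x$ and a translation, it contains a solution with $\pi/2-\theta_N<\rho_1(0,0)<\pi/2$. At this point $0<|g_1|<\sin\theta_N$. By \eqref{dtG}, the DT with $\lambda_N$ and a unit vector $\chi$ gives $g_1'=0$ exactly when
\begin{equation}\label{zeta}
\chi^\dagger(Ge_1^\dagger)\chi=\zeta:=\frac{g_1}{1-\beta},\qquad\beta=\lambda_N/\bar\lambda_N .
\end{equation}
By the elliptical range theorem, the numerical range of $Ge_1^\dagger$ on the plane spanned by $e_1$ and $G$ is $\{z\in\C:|z|+|z-g_1|\le1\}$. The point $\zeta$ is interior, because $|\zeta|+|\zeta-g_1|=|g_1|/\sin\theta_N<1$. So for each $s<1$ close to $1$, some unit vector $\chi_s$ in the plane gives the value $\zeta/s$. Then $\chi=\sqrt s\,\chi_s+\sqrt{1-s}\,e$ solves \eqref{zeta} for every unit vector $e$ orthogonal to the plane.

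No two of these vectors $\chi$ are parallel, so at most one lies on the excluded line. Since $\zeta\ne0$, the vectors $\chi_s$ for different $s$ are not parallel either. So the remaining vectors $\chi$ span $\C^{n+1}$ and cannot all lie in the excluded hyperplane. One of them is admissible, as required.

Now let $b=0$ and $\Theta=\pi/2$. Put $\chi_\pm=(e_1\pm e_2)/\sqrt2$. Dress the vacuum, using $\chi_+$ if $\operatorname{Re}\lambda_j\ge0$ and $\chi_-$ otherwise. At each stage $M(\lambda;0,0)$ fixes $e_3,\dots,e_{n+1}$ and multiplies $\chi_\pm$ by the Blaschke product $B_\pm(\lambda)$ of the eigenvalues already used with that sign. The next vector $\chi_\pm$ is admissible because $B_\mp(\lambda_j)\ne0$. At the end $B_+(0)/B_-(0)=e^{2i\Theta}=-1$, so $g_1=\frac12(B_+(0)+B_-(0))=0$.
\end{proof}

\subsection{A singular 2-soliton solution}

The loss of regularity can be a true discontinuity of a spin. Let $n=2$. Dress the vacuum first with the eigenvalue $1+i$ and the vector $(1,1,0)^T$, and then with $-1+2i$ and $(1,-1+i,1)^T$. The second vector is admissible: the excluded line has third component zero, and the excluded plane is spanned by $(1,-2-2i,0)^T$ and $e_3$. By \eqref{dt} and \eqref{dtG}, at the origin
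\[
G=\tfrac{1+i}2\,(0,1,-1)^T,\qquad q^\dagger=(2i,2)^T .
\]
So $\gamma$ and $q^\dagger$ are neither parallel nor orthogonal there. By Proposition \ref{mtr}, the inverse M-transformation fails for this solution.

After a constant rotation in $U(2)$ we have $g_1=g_2=0$ and $q_1q_2g_3\ne0$ at the origin. Then \eqref{G} gives
\[
g_{1x}=q_2g_3\ne0,\qquad g_{2x}=0,\qquad g_{2t}=-i\bar q_1q_2g_3\ne0 .
\]
By \eqref{spins}, $A_3^{(1)}$ tends to $1$ as the origin is approached along $t=0$, and to a limit less than $1$ along $x=0$. Thus the first spin is discontinuous, although each of the two solitons alone is regular by Theorem \ref{reg}.

\section{Conclusion}

We have found the closure of the range of every isospectral class without spectral singularities for the $\Gamma$-spin system on a complex Grassmannian. It is described by the $k(k+1)/2$ linear inequalities \eqref{poly}. For the coupled M-LIII equation we have given the DT, the $N$-soliton solutions and the exact condition for all of them to be regular. We have also shown that the inverse M-transformation produces only those multi-solitons that reduce to one component.

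Classes with spectral singularities are not covered. We also leave open whether the infimum in Theorem \ref{reg}(b) is attained when $N=0$, or when $\Theta=\pi/2$ and $b\ne0$.

\begin{thebibliography}{99}
\bibitem{MM} A. Myrzakul, R. Myrzakulov, Darboux transformations and exact soliton solutions of integrable coupled spin systems related with the Manakov system, arXiv:1607.08151.
\bibitem{MM2} A. Myrzakul, R. Myrzakulov, Integrable motion of two interacting curves, spin systems and the Manakov system, arXiv:1606.06598.
\bibitem{MM3} A. Myrzakul, R. Myrzakulov, Integrable geometric flows of interacting curves/surfaces, multilayer spin systems and the vector nonlinear Schr\"odinger equation, arXiv:1608.08553.
\bibitem{TU1} C.-L. Terng, K. Uhlenbeck, Schr\"odinger flows on Grassmannians, AMS/IP Stud. Adv. Math. 36 (2006), 235--256.
\bibitem{TU2} C.-L. Terng, K. Uhlenbeck, B\"acklund transformations and loop group actions, Comm. Pure Appl. Math. 53 (2000), 1--75.
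\bibitem{SH} U. Saleem, M. Hassan, Quasideterminant solutions of the generalized Heisenberg magnet model, J. Phys. A 43 (2010), 045204.
\bibitem{DL} F. Demontis, S. Lombardo, M. Sommacal, C. van der Mee, F. Vargiu, Effective generation of closed-form soliton solutions of the continuous classical Heisenberg ferromagnet equation, arXiv:1507.08097.
\bibitem{LS} L. Ling, H. Su, Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations, arXiv:2510.12129.
\bibitem{HLS} Y. Huang, L. Ling, H. Su, Asymptotic stability of multi-solitons for coupled nonlinear Schr\"odinger equations via the $\bar\partial$-method, arXiv:2609.16480.
\bibitem{GMM} A. Gkogkou, G. Mazzuca, K. D. T-R McLaughlin, Painlev\'e universality classes for the maximal amplitude solution of the focusing nonlinear Schr\"odinger equation with randomness, arXiv:2602.05101.
\bibitem{BT} M. Bertola, A. Tovbis, Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation, Comm. Math. Phys. 354 (2017), 525--547.
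\bibitem{Wr} O. C. Wright, Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg--de Vries equation, arXiv:2607.01348.
\bibitem{APT} M. J. Ablowitz, B. Prinari, A. D. Trubatch, \emph{Discrete and Continuous Nonlinear Schr\"odinger Systems}, Cambridge University Press, 2004.
\bibitem{Ts} T. Tsuchida, Systematic method of generating new integrable systems via inverse Miura maps, arXiv:1012.2458.
\bibitem{ZT} V. E. Zakharov, L. A. Takhtajan, Equivalence of the nonlinear Schr\"odinger equation and the equation of a Heisenberg ferromagnet, Theor. Math. Phys. 38 (1979), 17--23.
\bibitem{ZS} V. E. Zakharov, A. B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II, Funct. Anal. Appl. 13 (1979), 166--174.
\bibitem{CG} K. Clancey, I. Gohberg, \emph{Factorization of Matrix Functions and Singular Integral Operators}, Birkh\"auser, 1981.
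\bibitem{QZL} L. Qiu, Y. Zhang, C.-K. Li, Unitarily invariant metrics on the Grassmann space, SIAM J. Matrix Anal. Appl. 27 (2005), 507--531.
\bibitem{Po} V. P. Potapov, The multiplicative structure of $J$-contractive matrix functions, Amer. Math. Soc. Transl. (2) 15 (1960), 131--243.
\bibitem{Sc} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\bibitem{MO} A. W. Marshall, I. Olkin, B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.
\bibitem{Ma} Y. Matsuno, Multiloop soliton and multibreather solutions of the short pulse model equation, J. Phys. Soc. Jpn. 76 (2007), 084003.
\end{thebibliography}

\end{document}
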